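# How Much Inventory Does a Trader Need to Match the Prophet?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trader buys, sells and exchanges bundles of $m$ goods. Offers are independent, with arbitrary time-varying distributions, and the benchmark is the hindsight-optimal profit. We show that the inventory per good needed to earn a $1-\varepsilon$ fraction of this benchmark is $\sqrt m/\varepsilon^2$, up to one logarithmic factor. For a trader who only sells, the dependence on $m$ is known to be logarithmic. We also give guarantees that are independent of the horizon, and show that one sample per distribution suffices for a near-optimal ratio. For one good, the model is the asymmetric trading prophet problem of Aggarwal, Gupta, Wang and Zhao. There we obtain, from a single sample, the optimal ratio $1/3$ at unit capacity and the optimal rate $1-\Theta(1/\sqrt{B_0})$ for initial inventory $B_0$ and any capacity.

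## 1. Introduction

### Model

There are $m$ goods. The trader starts with $B_0\ge1$ units of each and can store $B\ge B_0$ units of each.

A *request* is a finite menu of trades $(v,a)\in\mathbb R\times[-1,1]^m$ that contains $(0,0)$. Requests $r_1,\dots,r_T$ are drawn independently from distributions $\mathcal D_1,\dots,\mathcal D_T$ of finite support. On seeing $r_t$, the trader irrevocably chooses one of its trades. She receives $v$, which may be negative, and her inventory changes by $a$. She may discard goods for free, and after every step her inventory must lie in $[0,B]^m$.

Let $\mathrm{opt}(r)$ be the best profit in hindsight (the *prophet's* profit), and let $\mathrm{OPT}=\mathbb E\,\mathrm{opt}(r)$. An algorithm has *ratio* $\alpha$ if its expected profit is at least $\alpha\,\mathrm{OPT}$. A *single-sample* algorithm does not know the distributions. It receives one independent sample from each in advance.

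The *asymmetric trading prophet problem* (ATP) of [1] is the case $m=1$ with $B,B_0$ integers, where each request offers one price for buying a unit and another for selling a unit. Prices are nonnegative.

### Previous results

Correa et al. [2] introduced trading prophets and obtained ratio $1/2$ for one unit and a single i.i.d. price. Azar et al. [3] obtained the tight ratio $1/3$ for a single price with non-identical distributions and one initial unit. They asked about transaction costs and about multiple commodities.

For ATP, the best bounds we know of are those of Aggarwal, Gupta, Wang and Zhao [1].

- For $B=B_0=1$, they obtain $1/22$ in general and $1/4$ for i.i.d. requests.
- For i.i.d. requests and larger inventories, they obtain $1-O(\log B_0/\sqrt{B_0})$.
- No ratio above $1-\Omega(1/\sqrt{B_0})$ is possible (by [4]), and no positive ratio is possible if $B_0=0$.

They give no guarantee for non-identical distributions with $B>1$.

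For several goods, [5] treats stocks with a single price each under matroid constraints. For adversarial bundle trading, [6] obtains logarithmic ratios with value augmentation. If the trader only sells, the model is online resource allocation. There, inventory $O(\varepsilon^{-2}\log(m/\varepsilon))$ suffices even with one sample (Faw, Singla and Wang [7]), and $\Omega(\varepsilon^{-2}\log m)$ is necessary [8].

Two features separate trading from allocation. The traded volume can be arbitrarily larger than $B$, so independently rounding a fractional solution does not keep the inventory feasible. Also, profit can be a tiny difference between large revenues and costs, so approximating these separately is not enough.

### New results

Throughout, $C$ and $c_0$ denote positive absolute constants. Our main result is the following pair of theorems.

**Theorem 1.** Suppose every trade has $\|a\|_2^2\le L$, where $L\geq1$. This holds, for example, if each trade involves at most $L\le m$ goods. If $\varepsilon\in(0,1/2]$ and
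$$B_0\ \ge\ C\,\frac{\sqrt L\,\log(mT/\varepsilon)}{\varepsilon^2},$$
then, for every $B\ge B_0$, a polynomial-time algorithm that knows the distributions has ratio $1-\varepsilon$.

**Theorem 2.** For every $m\ge2$ and every integer $B=B_0\ge C$, there is an instance with $T=O(m^{3/2}B)$ on which no online algorithm has ratio above
$$1-c_0\min\{1,\ m^{1/4}/\sqrt B\}.$$
Every request in it only buys or only sells a set of goods, at a positive price.

Thus inventory $\Omega(\sqrt L/\varepsilon^2)$ is necessary for small $\varepsilon$, and Theorem 1 is tight up to its logarithm.

At a larger polynomial cost, we can remove both the dependence on the horizon and the knowledge of the distributions.

**Theorem 3.** Let $B_0=B$, and let $T$ be arbitrary.

(a) With known distributions, ratio $1-20m/\sqrt B$ is achievable. Hence the optimal ratio is $1-\Theta(1/\sqrt B)$ for every fixed $m$.

(b) With a single sample, ratio $1-53(m^3/B)^{1/4}$ is achievable.

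For one good, a single sample gives tight bounds.

**Theorem 4.** ATP with arbitrary non-identical distributions has polynomial-time single-sample algorithms with

(a) ratio $1/3$ when $B=B_0=1$;

(b) ratio $1/(1+C/\sqrt{B_0})$ for all $B\ge B_0\ge1$.

Neither algorithm needs free disposal.

By [3] and [4], the constant in (a) and the rate in (b) are optimal even when the distributions are known.

**What remains open.** The best dependence on $m$ in a horizon-free inventory bound lies between $\sqrt m$ and $m^2$. We do not claim that Theorem 3(b) is tight, or that the algorithms of Theorem 3 are efficient. We have not optimized constants.

Auxiliary notation is local to each proof.

## 2. Plans

A *move* of a request is one of its trades, with the positive coordinates of $a$ possibly lowered to smaller nonnegative values. In other words, some of the goods received are discarded at once. The prophet only needs to discard overflow, so we may assume that she uses moves and discards nothing else.

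A *plan* chooses for each $t$ a move $(v_t,a_t)$ of $r_t$. The choice uses only $r_t$ and independent randomness, has finitely many outcomes, and must satisfy
$$h_t:=B_0\mathbf 1+\sum_{\tau\le t}\mathbb E a_\tau\in[0,B]^m\quad\text{for all }t.$$
Let $\mathrm{LP}$ be the maximum of $\sum_t\mathbb E v_t$ over plans. The conditional laws of the prophet's moves given $r_t$ form a plan, so $\mathrm{LP}\ge\mathrm{OPT}$.

To compute an optimal plan, solve the linear program in the trade probabilities with constraints $h_t\in[0,B]^m$ and $h_t\le h_{t-1}+\mathbb Ea_t$. Then reset $h_t=\min(h_{t-1}+\mathbb Ea_t,B\mathbf 1)$, and scale down positive coordinates of $a_t$ to remove the overflow.

Fix an optimal plan. Since $B_0\ge1$, the prophet can always make any single trade, so $\mathbb Ev_t^+\le\mathrm{OPT}$. Using $|v|=2v^+-v$, we get
$$\sum_t\mathbb E|v_t|\le 2T\cdot\mathrm{LP}.\tag{1}$$

## 3. Proof of Theorem 1

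We accept each planned move with probability about $1-\varepsilon$, and use the slack to steer the inventory. The feedback rule adapts the self-balancing walk of Alweiss, Liu and Sawhney [9]. Because the feedback is essentially linear, it averages to zero, so purchases and sales are scaled by almost exactly the same factor.

Set
$$\gamma=1-\varepsilon,\qquad \delta=\frac{\varepsilon}{8T},\qquad \ell=\ln\frac{3mT}{\delta^2},\qquad \kappa=\frac{\varepsilon^2}{16L\ell}.$$
We prove ratio $1-2\varepsilon$ when $B_0\ge18\sqrt L\,\ell/\varepsilon^2$. Halving $\varepsilon$ then gives the theorem.

**Algorithm.** Write $[x]_\varepsilon$ for $x$ clipped to $[-\varepsilon,\varepsilon]$. Let $Z_0=0$. At time $t$, draw the planned move $(v_t,a_t)$ and a bit $\xi_t$, and update $Z$:
$$\Pr(\xi_t=1)=\gamma-[\kappa\langle Z_{t-1},a_t\rangle]_\varepsilon,\qquad Z_t=Z_{t-1}+\xi_ta_t-\gamma\,\mathbb Ea_t.$$
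The trader initially discards $\varepsilon B_0/2$ of each good. She is *active* at time $t$ if $\|Z_\tau\|_\infty\le\varepsilon B_0/2-2$ for all $\tau<t$. She executes the move if she is active and $\xi_t=1$. The process $Z$ continues whether or not she is active.

After an active step, her inventory is $\gamma h_t+(\varepsilon B_0/2)\mathbf 1+Z_t$, and $\|Z_t\|_\infty\le\varepsilon B_0/2$. So the inventory is feasible.

**Linearization.** Let $\mathcal F_t$ be the history through time $t$. Put $\Sigma_t=\mathbb E a_ta_t^{\top}$ and $P_t=I-\kappa\Sigma_t$, so that $0\preceq P_t\preceq I$. Then
$$Z_t=P_tZ_{t-1}+N_t+e_t,\qquad N_t=\xi_ta_t-\mathbb E[\xi_ta_t\mid\mathcal F_{t-1}].$$
The error $e_t$ comes from clipping and satisfies
$$\|e_t\|_2\le\sqrt L\;\mathbb E\big[(|\kappa\langle Z_{t-1},a_t\rangle|-\varepsilon)^+\mid\mathcal F_{t-1}\big].\tag{2}$$
Define $M_0=0$ and $M_t=P_tM_{t-1}+N_t$. Then $\mathbb EM_t=0$ and $\|Z_t-M_t\|_2\le\sum_{\tau\le t}\|e_\tau\|_2$.

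We claim that
$$\mathbb E e^{\langle\theta,M_t\rangle}\le e^{\|\theta\|_2^2/\kappa}\qquad\text{whenever }\|\theta\|_2\le1/\sqrt L.\tag{3}$$
The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\mathbb E[e^{\langle\theta,N_t\rangle}\mid\mathcal F_{t-1}]\le e^{\theta^\top\Sigma_t\theta}$. By induction applied to $P_t\theta$, the left side of (3) is at most $\exp(\theta^\top\Sigma_t\theta+\|P_t\theta\|_2^2/\kappa)$. Since $P_t^2\preceq P_t=I-\kappa\Sigma_t$, the claim follows.

Apply (3) with $\theta$ equal to $\pm\varepsilon/(4\sqrt L)$ times a coordinate vector. This gives
$$\Pr\big(|M_{t,i}|>8\sqrt L\,\ell/\varepsilon\big)\le2e^{-\ell}.\tag{4}$$
Next fix $a$ with $\|a\|_2^2\le L$, and apply (3) with $\theta=\pm\varepsilon a/(4L)$. Using $x^+\le e^{\lambda x}/\lambda$ with $\lambda=4\ell/\varepsilon$, we get
$$\mathbb E\big(|\kappa\langle M_t,a\rangle|-\varepsilon/2\big)^+\le\frac{2}{\lambda}e^{\ell-2\ell}\le e^{-\ell}.\tag{5}$$

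**The good event.** Let
$$\beta_t=\mathbb E\big[(|\kappa\langle M_{t-1},a_t\rangle|-\varepsilon/2)^+\mid\mathcal F_{t-1}\big].$$
Since $a_t$ is independent of $\mathcal F_{t-1}$, (5) gives $\mathbb E\beta_t\le e^{-\ell}$. Let $\mathcal G$ be the event that $\sum_t\beta_t\le\delta$ and that $\|M_t\|_\infty\le8\sqrt L\,\ell/\varepsilon$ for all $t$. By Markov's inequality and (4),
$$\Pr(\mathcal G^c)\le Te^{-\ell}/\delta+2mTe^{-\ell}\le\delta.$$

On $\mathcal G$ we have, by induction on $t$,
$$\|Z_t-M_t\|_2\le\sqrt L\sum_{\tau\le t}\beta_\tau\le\delta\sqrt L.$$
Indeed, the bound at time $t-1$ gives $|\kappa\langle Z_{t-1}-M_{t-1},a\rangle|\le\delta\le\varepsilon/2$ for every move $a$. Then (2) gives $\|e_t\|_2\le\sqrt L\,\beta_t$.

Since $8\sqrt L\,\ell/\varepsilon+\delta\sqrt L\le\varepsilon B_0/2-2$, the trader is always active on $\mathcal G$.

**Profit.** Given that the planned move at time $t$ is $(v,a)$, it is executed with probability
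$$\mathbb E\Big[\mathbf 1\{\text{active at }t\}\big(\gamma-[\kappa\langle Z_{t-1},a\rangle]_\varepsilon\big)\Big].$$
Compare the integrand with $\gamma-[\kappa\langle M_{t-1},a\rangle]_\varepsilon$. They differ by at most $\delta$ on $\mathcal G$ and by at most $1$ elsewhere. By (5) and $\mathbb EM_{t-1}=0$, the latter quantity has mean within $\delta$ of $\gamma$.

So every planned move is executed with conditional probability within $3\delta$ of $\gamma$. By (1), the expected profit is at least $(\gamma-6\delta T)\mathrm{LP}\ge(1-2\varepsilon)\mathrm{OPT}$. ∎

## 4. Proof of Theorem 2

The prophet can match her stock to future demand. We show that an online trader cannot repair a mismatch cheaply, whether by buying extra units, wasting units or rejecting customers.

Let $K\geq32$ be a large constant. It suffices to prove a relative loss of $\Omega(m^{1/4}/\sqrt B)$ when $m\geq2$ is a power of two and $B\ge K\sqrt m$. In general, use only $m'$ goods, where $m'$ is the largest power of two not exceeding $\min(m,B^2/K^2)$.

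Let $H_1=\mathbf 1,H_2,\dots,H_m$ be the rows of a Hadamard matrix. Let $q$ be the largest even integer at most $B/\sqrt m$. Put $n=q(m-1)$ and $\Lambda=m\sqrt{mq}$.

**The instance** has three phases.

1. For each good, $B$ buyers each offer price $1$ for one unit.
2. For each $j\ge2$, there are $q$ buyers of type $j$. Each draws an independent uniform sign $\sigma$ and offers $m/2+\sqrt m$ for the bundle $(\mathbf 1+\sigma H_j)/2$.
3. Finally, $\lfloor B/2\rfloor$ buyers each offer $m$ for the bundle $\mathbf 1$.

Each buyer in phases 2 and 3 is preceded by a wholesaler, who sells $\mathbf 1$ at price $m$, and then by one retailer per good, who sells one unit at price $2$.

Every unit trades at price $1$, apart from the retail surcharge and the phase-2 premium $\sqrt m$. Call a unit *wasted* if it is discarded or left over. Any strategy earns $mB+n\sqrt m-\mathrm{Loss}$, where
$$\mathrm{Loss}=\sqrt m\cdot(\text{phase-2 rejections})+(\text{retail units})+(\text{wasted units}).$$
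In particular, $\mathrm{OPT}\le2mB$.

**Every online algorithm has $\mathbb E\,\mathrm{Loss}=\Omega(\Lambda)$.** Condition on the inventory $x$ after phase 1, which is independent of the signs. Let $S_j$ be the sum of the signs of type $j$, and let $d_j$ be the same sum over rejected buyers. Let $w$ be the vector of retail units minus units wasted after phase 1.

Conservation of goods says that
$$x+w-\tfrac12\sum_{j\ge2}(S_j-d_j)H_j$$
is a multiple of $\mathbf 1$. Let $U$ be the matrix with orthonormal rows $H_j/\sqrt m$, $j\ge2$. Applying $U$ gives
$$G:=S/\sqrt q=x'+d'+Uw',\qquad d'=d/\sqrt q,\quad w'=2w/\sqrt{mq},$$
where $x'$ depends only on $x$.

Let $\delta\in(0,1)$, and suppose $\mathrm{Loss}\le\delta\Lambda/2$. Then $\|d'\|_1,\|w'\|_1\le\delta m$. Round both vectors toward zero. Each rounding error has $\ell_\infty$ norm at most $1$ and $\ell_1$ norm at most $\delta m$, hence $\ell_2$ norm at most $\sqrt{\delta m}$. The number of integer vectors of $\ell_1$ norm at most $\delta m$ is at most
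$$\delta^{-\delta m}\sum_{z\in\mathbb Z^m}\delta^{\|z\|_1}=A_\delta^m,\qquad A_\delta=\delta^{-\delta}\,\frac{1+\delta}{1-\delta}.$$
So $G$ lies within distance $2\sqrt{\delta m}$ of one of at most $A_\delta^{2m}$ points determined by $x$.

The coordinates of $G$ are independent and symmetric, with $\mathbb EG_j^2=1$ and $\mathbb EG_j^4\le3$. The Paley–Zygmund inequality gives $\Pr(|G_j|\ge\frac12)\ge\frac3{16}$. By symmetry, $\Pr(|G_j-z|\ge\frac12)\ge\frac3{32}$ for every real $z$. Hence $\mathbb Ee^{-(G_j-z)^2}\le\zeta$ for an absolute constant $\zeta<1$. Markov's inequality and a union bound give
$$\Pr(\mathrm{Loss}\le\delta\Lambda/2)\le A_\delta^{2m}e^{4\delta m}\zeta^{m-1}.$$
Since $A_\delta\to1$ as $\delta\to0$, a small absolute $\delta$ makes this at most $\zeta^{m/4}\le\sqrt\zeta$. Thus $\mathbb E\,\mathrm{Loss}\ge c_1\Lambda$, with $c_1>0$ independent of $K$.

**The prophet has $\mathbb E\,\mathrm{Loss}\le96\Lambda/\sqrt K$.** Fix a good. The first $k$ buyers of phase 2 demand $k/2+W_k$ units of it, where $2W$ is a simple random walk. Since $n$ is even, $W_n$ is an integer. Consider the following offline strategy.

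- In phase 1, sell the good down to $\lfloor B/2\rfloor+W_n$, clipped to $[0,B]$.
- Buy from the wholesaler exactly before the odd-numbered buyers of phase 2.
- Serve every buyer in phases 2 and 3, buying retail only when short and discarding only overflow.

During phase 2, cumulative wholesale supply minus demand stays in $[-W_k,-W_k+1]$, where $k$ buyers have been served.

Cut phase 2 whenever $W$ has moved by at least $B/8$ since the previous cut (or the start). Let $\nu$ be the number of cuts. Kolmogorov's maximal inequality and the strong Markov property give $\Pr(\nu\ge k)\le(16n/B^2)^k$. Since $n\le mq\le B^2/K$, we get $\mathbb E\nu\le32n/B^2$.

If $\nu=0$, the stock stays within $B/4+1$ of $\lfloor B/2\rfloor$ and ends phase 2 at exactly $\lfloor B/2\rfloor$. The good then causes no loss.

In general, between cuts the net supply varies by at most $B/4+2<B$. So the stock touches at most one of $0$ and $B$, and the retail purchases or discards in that stretch total at most $B$. Phase 3 loses at most another $B$. Thus the good loses at most $(\nu+2)B\le3\nu B$ when $\nu\ge1$.

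Summing over goods, the expected loss is at most $96mn/B\le96\Lambda/\sqrt K$.

**Conclusion.** For large $K$, every online algorithm falls short of $\mathrm{OPT}$ by at least $c_1\Lambda/2$. Dividing by $\mathrm{OPT}\le2mB$ gives a relative loss of $\Omega(\sqrt{mq}/B)=\Omega(m^{1/4}/\sqrt B)$. ∎

## 5. Removing the horizon: Theorem 3(a)

Over an unbounded horizon we cannot afford any fixed probability of failure per step. We instead construct a random inventory path that is always feasible. This path is not generated online, but an online algorithm can reproduce its distribution at every time.

The first tool is an unbiased version of the linear-dependence argument of Bárány and Grinberg [10].

**Lemma 5.** Let $p_1,\dots,p_T$ be distributions on finite sets of labels, where each label carries a vector in $[-1,1]^m$. They have a coupling whose vectors $A_t$ always satisfy
$$\Big\|\sum_{\tau\le t}(A_\tau-\mathbb EA_\tau)\Big\|_\infty\le2m\qquad\text{for all }t.$$

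*Proof.* We modify the distributions in stages $t=1,\dots,T$. In stage $t$, repeat the following step while more than $m$ of the first $t$ distributions are not point masses.

Choose $m+1$ of them, and two labels in the support of each. The $m+1$ differences between the paired vectors have a nontrivial linear dependence, with coefficients $\lambda_\tau$. Shift mass $s\lambda_\tau$ between the two labels of distribution $\tau$. This preserves the sum of the mean vectors. The feasible values of $s$ form a compact interval with $0$ in its interior. Choose a random endpoint so that $\mathbb Es=0$. Some support shrinks, so the stage terminates.

After stage $T$, sample from the remaining distributions. Every label's mass is a martingale, so the marginals are $p_1,\dots,p_T$.

At the end of stage $t$, the first $t$ means still have their original sum. All but $m$ of those distributions are point masses, and point masses never change. Each of the others contributes an error of at most $2$. ∎

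The second tool is a mixture of nested cubes, similar in spirit to the $K$-norm mechanism of Hardt and Talwar [11]. Fix $D>0$ with $14\sqrt{mD/B}<1$. Set
$$b=B/2,\qquad p=4m+2,\qquad J=\big\lfloor\sqrt{pb/(4D)}\big\rfloor-p\ \ge0.$$
For $k=0,\dots,J$, define
$$\eta_k=\frac{k}{k+p},\qquad \rho_k=(1-\eta_k)b-2Dk,\qquad w_k\propto\binom{k+p}{p}.$$
Normalize $w$ so that the numbers $\pi_k=w_k(2\rho_k)^m$ sum to $1$. For $h\in[0,B]^m$, let $Q_k(h,s)$ be the $\ell_\infty$ ball with center $\eta_kh+(1-\eta_k)b\mathbf 1$ and radius $\rho_k+s$. Note that $Q_0(h,0)=[0,B]^m$.

**Lemma 6.** All $\rho_k$ are positive, and $Q_k(h,D)\subseteq Q_{k-1}(h,-D)$ for $k\geq1$. Moreover,
$$\sum_k\eta_kw_k\mathbf 1_{Q_k(h,D)}\le\sum_kw_k\mathbf 1_{Q_k(h,-D)},\tag{6}$$
$$\bar\eta:=\sum_k\pi_k\eta_k\ge1-14\sqrt{mD/B}.\tag{7}$$

*Proof.* Consecutive centers are at distance at most $(\eta_k-\eta_{k-1})b=\rho_{k-1}-\rho_k-2D$. This gives the inclusion. Since $\eta_0=0$ and $\eta_kw_k=w_{k-1}$, (6) follows term by term.

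Write $n=k+p$. The choice of $J$ gives $2D\le pb/(2n^2)$. Hence $\rho_k\ge pb/(2n)>0$. For $k\geq1$ it also gives $\rho_{k-1}-\rho_k\le2pb/n^2$. Therefore
$$\frac{\pi_{k-1}/(n-1)}{\pi_k/n}\le\Big(1-\frac pn\Big)\Big(1+\frac4n\Big)^m\Big(1+\frac2n\Big)\le e^{(4m+2-p)/n}=1.$$
So $\pi_k/(k+p)$ is nondecreasing in $k$. Chebyshev's sum inequality gives
$$1=\sum_k(k+p)\frac{\pi_k}{k+p}\ge(J/2+p)\sum_k\frac{\pi_k}{k+p}.$$
Thus $1-\bar\eta\le2p/(J+2p)\le4\sqrt{pD/b}\le14\sqrt{mD/B}$. ∎

**Proof of Theorem 3(a).** Assume $20m/\sqrt B<1$, since otherwise there is nothing to prove, and take $D=2m$. Construct a process $Y$ as follows.

1. Draw $k\sim\pi$, and draw $Y_0$ uniformly from $Q_k(h_0,0)$.
2. Let the label at time $t$ be "idle", with vector $0$, with probability $1-\eta_k$. Otherwise let it be distributed as the planned triple $(r_t,v_t,a_t)$, with vector $a_t$.
3. Given $k$, couple the labels by Lemma 5, independently of $Y_0$. Put $Y_t=Y_0+\sum_{\tau\le t}A_\tau$.

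Given $k$ and all the labels, $Y_t$ is uniform on a cube of radius $\rho_k$. This cube contains $Q_k(h_t,-D)$ and is contained in $Q_k(h_t,D)$. In particular $Y_t\in[0,B]^m$: for $k\ge1$ this follows from the nesting, and for $k=0$ the process never moves.

Let $f_t$ be the density of $Y_t$. Let $g_t(x;r,v,a)$ be the joint density of $Y_{t-1}=x$ and label $(r,v,a)$ at time $t$. By (6),
$$\sum_{(v,a)}g_t(x;r,v,a)\le\Pr(r_t=r)\sum_k\eta_kw_k\mathbf 1_{Q_k(h_{t-1},D)}(x)\le\Pr(r_t=r)\,f_{t-1}(x).$$

The following online algorithm is therefore well defined. Initially, discard down to a point drawn from $f_0$. With inventory $x$ and request $r$ at time $t$, execute the move $(v,a)$ with probability
$$\frac{g_t(x;r,v,a)}{\Pr(r_t=r)\,f_{t-1}(x)},$$
and otherwise do nothing.

The request is independent of the current inventory. So, by induction, at each time the inventory and the executed move have the same joint law as in $Y$. The algorithm is feasible and earns $\bar\eta\,\mathrm{LP}\ge(1-20m/\sqrt B)\,\mathrm{LP}$. ∎

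## 6. One sample

The next lemma turns an offline rule that is insensitive to single requests into a single-sample algorithm. Using exchangeability to maintain a mixture of samples and real arrivals with the product law is an idea also used for matroids in [12]. Here we update the mixture by Bayes' rule, given the inventory.

Densities below are on $\mathbb R^m$ or on $\mathbb Z$.

**Lemma 7.** Suppose that each request sequence $R$ is assigned moves $(v^R_t,a^R_t)$ of its requests $R_t$, probability densities $f_0^R,\dots,f_T^R$, and functions $g_t^R\ge0$, such that:

(i) $f_t^R(x)=f_{t-1}^R(x)-g_t^R(x)+g_t^R(x-a_t^R)$;

(ii) $g_t^{R'}\le f_{t-1}^R$ whenever $R$ and $R'$ agree outside position $t$.

Then there is a single-sample algorithm whose inventory at time $t$ has density $\mathbb E_Rf_t^R$, and whose expected profit is $\mathbb E_R\sum_tv_t^R\int g_t^R$. Here $R\sim\prod_t\mathcal D_t$.

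*Proof.* The algorithm stores a sequence $R$, initially the samples. It starts with inventory $X\sim f_0^R$. At time $t$, let $R'$ be $R$ with entry $t$ replaced by $r_t$.

1. Execute $(v_t^{R'},a_t^{R'})$ with probability $g_t^{R'}(X)/f_{t-1}^R(X)$, and update $X$.
2. Replace $R$ by $R'$ with probability $f_t^{R'}(X)/\big(f_t^R(X)+f_t^{R'}(X)\big)$.

Step 1 is valid by (ii). We show by induction that after time $t$, the stored $R$ has the product law and $X$ has conditional density $f_t^R$.

The request $r_t$ is independent of $(R,X)$, so the pair $(R,R')$ is exchangeable. Given this ordered pair, the move is executed with probability $\int g_t^{R'}$. This gives the profit formula. By (i), the new inventory has conditional density
$$f_{t-1}^R+f_t^{R'}-f_{t-1}^{R'}.$$
Now condition only on the *unordered* pair. Averaging over its two orders cancels the time-$(t-1)$ terms and leaves $\frac12(f_t^R+f_t^{R'})$. Step 2 does not depend on the order. So each member $R''$ of the pair is stored together with inventory $x$ with joint density $\frac12f_t^{R''}(x)$. This proves the invariant. ∎

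**Proof of Theorem 3(b).** Put $\epsilon=(m^3/B)^{1/4}$ and assume $53\epsilon<1$. Let $n=\lceil\sqrt{B/m}\rceil$, so that $\sqrt{mB}/2\le B/n\le\sqrt{mB}$. Assign each time independently and uniformly to one of $n$ groups.

For a sequence $R$, solve each group optimally offline, with capacity and initial inventory $B/n$ and a fixed tie-breaking rule. Together these solutions give feasible moves, with total inventory path $y^R$. Changing one request changes every $y_t^R$ by at most $B/n$ in $\ell_\infty$.

From the viewpoint of one group, each request is present independently with probability $1/n$. On that instance, our plan has path $h_t/n$ and value $\mathrm{LP}/n$. Apply the guarantee of Section 5 to each group. It shows that the offline rule has expected profit at least
$$\Big(1-\frac{20m}{\sqrt{B/n}}\Big)\mathrm{LP}\ge(1-20\sqrt2\,\epsilon)\,\mathrm{LP}.$$

Now fix the groups and take $D=2m+B/n\le3\sqrt{mB}$. For each $R$, construct the process $Y$ of Section 5 for the deterministic plan with path $y^R$. Let $f_t^R$ be the density of $Y_t$. Let $g_t^R$ be the joint density of $Y_{t-1}$ and a non-idle label at time $t$.

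Condition (i) holds by construction. If $R$ and $R'$ differ in one request, the level-$k$ cubes of both processes lie between $Q_k(y_{t-1}^R,-D)$ and $Q_k(y_{t-1}^R,D)$. So (6) gives (ii).

All these densities are supported in $[0,B]^m$, and the initial inventory is reached by discarding. By Lemma 7 and (7), the algorithm earns a fraction $\bar\eta\ge1-14\sqrt3\,\epsilon$ of the offline rule's expected profit. Finally, $20\sqrt2+14\sqrt3<53$. ∎

## 7. One good: proof of Theorem 4

In ATP, disposal can be simulated by keeping the spare units and skipping that many later purchases. So it does not help the prophet, and our algorithms may start below $B_0$.

Let $y^R$ be the lexicographically largest optimal inventory path for $R$, without disposal. It can be computed by dynamic programming.

**Lemma 8.** If $R$ and $R'$ agree outside position $t$, then $|y_{t-1}^R-y_{t-1}^{R'}|\le6$.

*Proof.* Let $d=y^R-y^{R'}$. It starts at $0$ and has integer steps of size at most $2$. By symmetry, suppose for contradiction that $d_{t-1}\ge7$. Then $d_t\ge5$. Let $[\tau_1,\tau_2]$ be the maximal interval containing $t$ on which $d\ge2$.

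Since $d_{\tau_1}\le3$, we can select positive steps of $d$ at times in $(\tau_1,t-1]$ that sum to exactly $2$. If $\tau_2<T$, then $d_{\tau_2}\le3$, and we also select negative steps at times in $(t,\tau_2]$ that sum to exactly $-2$.

Exchange the actions of the two solutions at the selected times, where their requests agree. The new paths are $y^R-e$ and $y^{R'}+e$, where $0\le e\le2$, $e\neq0$, and $e$ vanishes outside $[\tau_1,\tau_2]$. Both lie between the old paths, so both are feasible. Their total profit is unchanged, so both are optimal. But $y^{R'}+e$ is lexicographically larger than $y^{R'}$, a contradiction. ∎

**Lemma 9.** Let $\nu_0,\dots,\nu_B$ be distributions on $\mathbb Z$, and put $\phi_j(i)=\sum_{i'\le i}(\nu_j(i')-\nu_{j+1}(i'))$. Suppose that
$$0\le\phi_j(i)\le\min\{\nu_k(i),\nu_k(i+1)\}\qquad\text{whenever }j-6\le k\le j+7.\tag{8}$$
Then there is a single-sample algorithm that starts from $X_0\sim\nu_{B_0}$, stays in the union of the supports, and has expected profit at least $\big(\min_j\sum_i\phi_j(i)\big)\,\mathrm{OPT}$.

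*Proof.* Apply Lemma 7 with $f_t^R=\nu_{y_t^R}$. Take $g_t^R(i)=\phi_j(i)$ for a purchase from $j$ to $j+1$. Take $g_t^R(i)=\phi_j(i-1)$ for a sale from $j+1$ to $j$, and $g_t^R=0$ for a skip. Condition (i) is immediate, and (ii) follows from (8) and Lemma 8.

The expected profit is $\sum_j\big(\sum_i\phi_j(i)\big)\mathbb E\Pi_j$, where $\Pi_j$ is the prophet's profit from trades between levels $j$ and $j+1$.

It remains to show $\Pi_j\ge0$. Write $y_t^R=\sum_{k=0}^{B-1}\mathbf 1\{y_t^R>k\}$. Skipping all trades between $j$ and $j+1$ freezes one of these indicators, so the path stays in $[0,B]$. Optimality gives $\Pi_j\ge0$. ∎

**Proof of Theorem 4(a).** Let $\nu_0$ and $\nu_1$ be Bernoulli with means $1/3$ and $2/3$. The only nonzero value of $\phi_0$ is $\phi_0(0)=1/3$, and (8) holds. ∎

**Proof of Theorem 4(b).** We construct the laws $\nu_j$ on a slightly larger range, and then scale the resulting algorithm down.

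*Step 1: the laws.* Set
$$c=128,\quad o=2c+2,\quad W=16c\sqrt{B_0},\quad \Lambda=\big\lceil1536c^2\sqrt{B_0}\big\rceil,\quad N=B+\Lambda.$$
Let $u>0$ be random, with $\ln u$ having density $\psi(\xi)=e^{-2|\xi-\ln W|}$. Direct integration gives
$$\mathbb Eu=\frac{4W}3,\qquad \mathbb E\frac1u=\frac4{3W},\qquad \mathbb E(u-z)^+=\frac{W^2}{2z}\quad(z\ge W).$$
Define
$$\rho=\frac uN+\frac cu,\qquad V(y)=\frac{y+u}{1+\rho}.$$
Let $\nu_j$ be the law of $\lfloor V(j+o)\rfloor$ clipped to $[c,N-c-1]$. Since $N-V(y)=(N-y+cN/u)/(1+\rho)$, we have
$$V(y)\in[c+1,N-c-1]\qquad\text{if }\rho\le1\text{ and }y\in[o,N-o].\tag{9}$$

*Step 2: condition (8).* Work in the strip $c\le x\le N-c$, and let $F(x,y)=\Pr(V(y)\le x)$. The event $V(y)\le x$ is equivalent to
$$(1-x/N)\,u-cx/u\le x-y.$$
The left side increases from $-\infty$ to $\infty$ with $u$. In this step, regard $u$, $\xi=\ln u$ and $\rho$ as the functions of $(x,y)$ determined by equality. Put
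$$S=(N-x)\frac uN+x\,\frac cu,\qquad J=\frac{\psi(\xi)}S.$$
Implicit differentiation gives $\partial_y\xi=-1/S$ and $\partial_x\xi=(1+\rho)/S$. Hence
$$-\partial_yF=J,\qquad \partial_xF=(1+\rho)J.$$

In the strip, $S\ge c\rho$. Keeping only the cross terms of the product gives $S\rho\ge c$. Together these imply $(1+\rho)/S\le(2/c)\min(1,\rho)$.

For either partial derivative $\partial$, we have $|\partial S|\le S|\partial\xi|+\rho\le1+2\rho$ and $|\partial\ln\rho|\le|\partial\xi|$. Also, $\ln\psi$ is $2$-Lipschitz. Therefore, almost everywhere,
$$|\partial\ln J|\le\frac{4(1+\rho)}S\le\frac{8\rho}c,\qquad|\partial\ln(\rho J)|\le\frac{5(1+\rho)}S\le\frac{10}c.\tag{10}$$
Let $P,P'$ be points of the strip at $\ell_1$ distance at most $8$. Integrating (10) along the segment between them gives
$$J(P)\le J(P')+\frac{64}c\,e^{80/c}\,(\rho J)(P')\le\partial_xF(P').\tag{11}$$

Now $\phi_j(i)=\int_{j+o}^{j+o+1}J(i+1,y)\,dy$ for $c\le i\le N-c-2$, and $\phi_j(i)=0$ otherwise. Also, $\nu_k(i')\ge\int_{i'}^{i'+1}\partial_xF(x,k+o)\,dx$ for $c\le i'\le N-c-1$. For $i'\in\{i,i+1\}$ and $j-6\le k\le j+7$, the points in these two integrals are within $\ell_1$ distance $8$. So (11) proves (8).

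*Step 3: the profit.* Fix $y\in[o,N-o]$. By (10), $|\partial_xJ|\le\rho J$. Since $V(y)$ has density $(1+\rho)J$,
$$\sum_{i=c}^{N-c-2}J(i+1,y)\ge\int_{c+1}^{N-c}(1-\rho)J\,dx=\mathbb E\Big[\frac{1-\rho}{1+\rho}\,\mathbf 1\{c+1\le V(y)\le N-c\}\Big].$$
The quantity inside the expectation is at least $1-2\rho$. For $\rho\le1$ this follows from (9), and for $\rho>1$ the quantity is at least $-1$.

So Lemma 9 gives a virtual trader with inventory $X_t\in[0,N]$ and expected profit at least $(1-2\,\mathbb E\rho)\,\mathrm{OPT}$.

*Step 4: feasibility.* Let $M=B_0+\Lambda$. We can generate $X_0$ so that $X_0\le B_0+o+u$. Since $\Lambda/2\ge\max(o,W)$, this gives $\mathbb E(X_0-M)^+\le W^2/\Lambda$. Put
$$\theta=\frac{(X_0-M)^+}{X_0},\qquad\widetilde X_t=X_t-\theta\min_{\tau\le t}X_\tau.$$
This fractional path lies in $[0,N]$ and starts at most at $M$. It makes the same trades as $X$, except that sales reaching a new minimum are scaled by $1-\theta$.

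There are at most $X_0$ such sales, and the prophet could make the best $B_0$ of them. So the lost revenue is at most $(X_0-M)^+\,\mathrm{opt}(r)/B_0$. Since $X_0$ is independent of $r$, the expected loss is at most $W^2\,\mathrm{OPT}/(\Lambda B_0)$.

Finally, let $\alpha=B_0/M$, so that $\alpha N\le B$. Draw one independent uniform $U\in[0,1)$, and hold $\lfloor\alpha\widetilde X_t+U\rfloor$ units at time $t$. This inventory starts at most at $B_0$ and stays in $[0,B]$. It changes by at most one unit per step, in the direction of the virtual trade. Averaged over $U$, its change is $\alpha(\widetilde X_t-\widetilde X_{t-1})$.

The ratio is therefore at least
$$\frac1{1+\Lambda/B_0}\left(1-\frac{8W}{3N}-\frac{8c}{3W}-\frac{W^2}{\Lambda B_0}\right).$$
Each subtracted term is at most $1/6$ and is $O(1/\sqrt{B_0})$. So the ratio is at least $1/(1+C/\sqrt{B_0})$. ∎
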